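# Misner-string interference and shadow shape in wave-optical imaging of a TNdS black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate scalar wave-optical images of a Taub-NUT-de Sitter (TNdS) black hole analytically. Let $N$ be the NUT charge, $C$ the Manko-Ruiz parameter and $\omega$ the frequency. For $4N\omega\notin\mathbb Z$, the field of an aligned point source follows exactly from at most four azimuthal modes. At high frequency and fixed $N\omega$, we obtain all Einstein rings in closed form, together with a law that decides whether a Misner string appears dark or bright. At every frequency, the shadow on an incoherent, axially symmetric background is circular for all circular pupils if and only if both $2N\omega(1\pm C)$ are integers. The recently reported elliptical shadows satisfy this condition and are therefore caused by the setup.

## 1 Introduction

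Wave-optical imaging keeps the phase information that ray tracing discards. It was developed for Schwarzschild black holes in Refs. [1, 2] and for Kerr-de Sitter black holes in Ref. [3]. Recent extensions treat incoherent source pairs [4] and electromagnetic waves [5].

The closest work is Ref. [6], where Willenborg evaluated a truncated TNdS mode sum at $M\omega=8$ and $C=0$. The Misner strings interfere destructively for $N=0.10M$ and constructively for $N=0.22M$, but no criterion is given. For $N=0.25M$ and $0.50M$ the shadow appears elliptical, unlike its ray-optical counterpart [7, 8]. Whether this is an artifact is left open.

Here, we derive the missing criterion, Eqs. (24) and (27), and settle the shadow question in Sec. 4.2. The main tools are two exact identities, Eqs. (11) and (22).

Several ingredients are known. The angular modes are given in Ref. [9]. For quantized $N\omega$, rotational symmetry is restored [10] and the modes become monopole harmonics [11]. Ladder operators and infinite-dimensional representations without quantization are studied in Refs. [12, 13]. The gravitational Aharonov-Bohm effect goes back to Ref. [14], and diffraction by a fractional phase step is analyzed in Ref. [15]. Our radial summation follows the theory of glory scattering [2, 16].

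## 2 Taub-NUT-de Sitter Teukolsky master equation

The metric is

$$ds^2=\frac{\Delta}{\Sigma}\,[dt+2N(\cos\theta+C)\,d\phi]^2-\frac{\Sigma}{\Delta}dr^2-\Sigma\,(d\theta^2+\sin^2\theta\,d\phi^2),\tag{1}$$

with $\Sigma=r^2+N^2$ and $\Delta=r^2-2Mr-N^2-\frac{\Lambda}{3}(r^4+6N^2r^2-3N^4)$. We work between the event and cosmological horizons, both assumed non-degenerate. The time $t$ is not periodic, $N\ge0$ and $\omega>0$. We set

$$q=2N\omega,\qquad \alpha_\pm=q(1\pm C),\tag{2}$$

and call $\alpha_+,\alpha_-\in\mathbb Z$ the *Misner conditions*.

Let $x=(\theta,\phi)$. The scalar field $e^{-i\omega t}G$ of a point source at $(r_S,x')$ obeys

$$\partial_r(\Delta\,\partial_rG)+\Big(\frac{\omega^2\Sigma^2}{\Delta}-\frac23\Lambda\Sigma-H\Big)G=-\delta(r-r_S)\,\delta(x,x'),\tag{3}$$

$$H=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{[\partial_\phi+iq(\cos\theta+C)]^2}{\sin^2\theta}.$$

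As in Ref. [6], the observer is at $r_O<r_S$ and $x_O=(\pi/2,0)$, and the aligned source is at $x_S=(\pi/2,\pi)$. Polar coordinates around the optical axis are defined by

$$\cos\rho=\sin\theta\cos\phi,\qquad \sin\rho\;e^{i\chi}=\sin\theta\sin\phi+i\cos\theta .$$

The strings lie at $\rho=\pi/2$, $\chi=\pm\pi/2$.

A telescope compares phases, so its aperture has to be synchronized. We use Einstein synchronization along its radii, $\hat t=t+2N\gamma$. Here $\gamma(x)=\int_{x_O}^x(\cos\theta+C)\,d\phi$ is taken along the great circle, for $\rho<\pi/2$. A field $\Psi$ then becomes $\hat\Psi=e^{iq\gamma}\Psi$, and $(\cos\theta+C)\,d\phi$ becomes $(\cos\rho-1)\,d\chi$. The Kirchhoff-Fresnel image [1] is

$$I(k)=\Big|\int W(y)\,\hat\Psi(y)\,e^{-ik\cdot y}\,d^2y\Big|^2,\qquad y=\omega\rho\,e_\chi,\quad e_\chi=(\cos\chi,\sin\chi).\tag{4}$$

The pupil function $W$ is smooth, possibly complex, and supported in $\rho<\pi/2$ on the sphere $r=r_O$. A pupil is *circular* if it depends only on $|y|$, and an image is circular if it depends only on $|k|$. Below, $c$ denotes positive constants.

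## 3 Solution of the separated equations

### 3.1 Angular Teukolsky equation

Let $m\in\mathbb Z$ and $\mu=m+qC$. The bounded eigenfunctions of $H$ are (cf. Ref. [9])

$$Y_{nm}\propto\sin^{|\mu+q|}\tfrac\theta2\,\cos^{|\mu-q|}\tfrac\theta2\;P_n^{(|\mu+q|,|\mu-q|)}(\cos\theta)\,e^{im\phi}.\tag{5}$$

Their eigenvalues are $\ell(\ell+1)-q^2$, with $\ell=n+\max(|\mu|,q)$. After normalization they form an orthonormal basis. The diamagnetic inequality $|e^{-sH}f|\le e^{s\nabla^2}|f|$ at $s=(1+\ell)^{-2}$ gives $|Y_{nm}|\le c(1+\ell)$.

On a mode with index $m$, the ladder operators are

$$J_\pm=e^{\pm i\phi}\Big(\pm\partial_\theta-\frac{\mu\cos\theta+q}{\sin\theta}\Big).\tag{6}$$

As differential expressions they commute with $H$, and $J_-J_+=H+q^2-\mu(\mu+1)$. However, they need not preserve boundedness.

At the north pole, a mode behaves as $\theta^{|a|}(1+O(\theta^2))$ with $a=\mu+q$, and $J_\pm$ acts as $\pm\partial_\theta-a/\theta+O(\theta)$. Thus $J_+$ on sector $m$ and $J_-$ on sector $m+1$ give bounded functions unless $-1<a<0$. At the south pole the same holds with $a=\mu-q$. The exceptional indices form the set

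$$\mathcal M=\{m\in\mathbb Z:\ -1<m+\alpha_+<0\ \text{ or }\ -1<m-\alpha_-<0\}.\tag{7}$$

It has at most two elements, and it is empty exactly under the Misner conditions.

For $m\notin\mathcal M$, integration by parts produces no boundary terms. With suitable signs, the modes $Y$ and $Y'$ of equal $\ell$ in sectors $m$ and $m+1$ therefore satisfy

$$J_+Y=\beta Y',\qquad J_-Y'=\beta Y,\qquad \beta=\sqrt{(\ell-\mu)(\ell+\mu+1)}.\tag{8}$$

A mode without such a partner is annihilated.

Rotations around the optical axis are generated by

$$J=\tfrac12(J_++J_-)=-i\partial_\chi-V,\qquad V=q\,\frac{\cos\rho\,(1+C\sin\rho\sin\chi)}{1-\sin^2\rho\,\sin^2\chi}.\tag{9}$$

In terms of the gauge-covariant derivative this is $J=-iD_\chi-q\cos\rho$. Hence $J$ acts on hatted fields as $-i\partial_\chi-q$. Moreover, $(Jf)(x_S)=qf(x_S)$ for every smooth $f$.

**Addition theorem.** Fix $\ell>q$ with $\ell-qC\in\mathbb Z$. The modes of this level with $\mu>q$ have $\mu=\ell-n$, where $0\le n<\bar n=\lceil\ell-q\rceil$. We call them $Y_n$. By Eq. (8), $Y_n=p_n(J)Y_0$, where $p_0=1$ and

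$$2\xi\,p_n(\xi)=\beta_np_{n-1}(\xi)+\beta_{n+1}p_{n+1}(\xi),\qquad\beta_n=\sqrt{n(2\ell-n+1)}.\tag{10}$$

In particular, $Y_n(x_S)=p_n(q)Y_0(x_S)$. The Christoffel-Darboux formula [17] now sums these modes exactly:

$$\Pi^+_\ell(x):=\sum_{n<\bar n}Y_n(x)Y_n^*(x_S)=Y_0^*(x_S)\,K(J)\,Y_0(x),\tag{11}$$

$$K(\xi)=\frac{\beta_{\bar n}}2\,\frac{p_{\bar n}(\xi)p_{\bar n-1}(q)-p_{\bar n-1}(\xi)p_{\bar n}(q)}{\xi-q}.$$

On hatted fields, $K(J)$ multiplies the coefficient of $e^{ij\chi}$ by $K(j-q)$.

**Large $\ell$ at fixed $q$ and $C$.** The $p_n$ are Krawtchouk polynomials [18]. By Eq. (10), $\binom{2\ell}{n}^{1/2}p_n(\xi)$ is the coefficient of $z^n$ in $(1+z)^{\ell+\xi}(1-z)^{\ell-\xi}$. For $|\xi|\le\ell/2$, Cauchy's formula on $z=e^{i\varphi}$, with $e^v=\cot(\varphi/2)$, gives

$$\binom{2\ell}{n}^{1/2}p_n(\xi)=\frac{2^\ell}{\pi}\int_{-\infty}^\infty\frac{e^{\xi v}\cos\!\big[\frac\pi2(\xi-n)-(\ell-n)\arctan\sinh v\big]}{\cosh^{\ell+1}v}\,dv .$$

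For $n=\ell+O(1)$ we expand the numerator at $v=0$. The linear term integrates to zero. Since $e^{|v|}\le2\cosh v$, the remainder is $O(v^2e^{c|\xi|}\cosh^{\ell/2}v)$. Stirling's formula then yields

$$p_n(\xi)=\sqrt2\,(\pi\ell)^{-1/4}\Big[\cos\tfrac\pi2(\xi-n)+O(e^{c|\xi|}/\ell)\Big].\tag{12}$$

For $|\xi|>\ell/2$, Cauchy's estimate on $|z|=1/2$ gives $|p_n|\le e^{c|\xi|}$. Thus Eq. (12) holds for all complex $\xi$, and

$$K(\xi)=\sqrt{\frac\ell\pi}\,\bigg[\frac{\sin\frac\pi2(\xi-q)}{\xi-q}+O(e^{c|\xi|}/\ell)\bigg].\tag{13}$$

Near $\xi=q$, the error bound follows from the maximum principle.

Next, Eq. (5) gives $|Y_0(x_O)|^2=\frac1{2\pi}\sqrt{\ell/\pi}\,[1+O(1/\ell)]$ and $Y_0(x_S)=(-1)^{\ell-qC}Y_0(x_O)$. For bounded $\ell\rho$ it also gives

$$\hat Y_0=Y_0(x_O)\,[e^{i\ell\rho\cos\chi}+O(1/\ell)]$$

on any fixed strip $|\mathrm{Im}\,\chi|\le c'$. Choosing $c'>c$, the Fourier coefficients decay fast enough to sum the errors of Eq. (13). The main term of Eq. (13) at $\xi=j-q$ contains the factor $\frac12\int_{-\pi/2}^{\pi/2}e^{-i(j-2q)u}du$, so it acts as a convolution. We obtain

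$$\hat\Pi^\pm_\ell=(-1)^{\ell\mp qC}\,\frac{\ell}{4\pi^2}\int_{-\pi/2}^{\pi/2}e^{2iqu}\,e^{\pm i\ell\rho\cos(\chi-u)}\,du+O(1).\tag{14}$$

Here $\Pi^-_\ell$ is the corresponding sum over $\mu<-q$, for which $\ell+qC\in\mathbb Z$. It follows from the rotation $\chi\to\chi+\pi$, which reverses $C$ and $\mu$.

Only finitely many $m$ remain, those with $|\mu|\le q$. By Darboux's formula [17, Thm. 8.21.8], their normalized modes are bounded near the equator, uniformly in $n$.

### 3.2 Radial Teukolsky equation

With $d\sigma=dr/\Delta$ and the impact parameter $b=(\ell+\frac12)/\omega$, the radial equation is

$$R''+(\omega^2Q+U)R=0,\qquad Q=\Sigma^2-b^2\Delta,\quad U=\Delta\big(q^2+\tfrac14-\tfrac23\Lambda\Sigma\big).\tag{15}$$

Let $R_{\rm in}$ be ingoing at the event horizon and $R_{\rm up}$ outgoing at the cosmological horizon. Their conserved currents $\mathrm{Im}(R^*R')$ are nonzero and of opposite sign. Hence they are linearly independent and have no zeros, so that

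$$g_\ell=-\frac{R_{\rm in}(r_O)R_{\rm up}(r_S)}{R_{\rm in}R_{\rm up}'-R_{\rm in}'R_{\rm up}}\neq0 .\tag{16}$$

For large $\ell$, Eq. (15) reduces near each horizon to a modified Bessel equation, whose decaying solution carries no current. Both solutions therefore grow away from their horizons, and the Liouville-Green approximation gives $g_\ell=O(e^{-c\ell})$.

By the *high-frequency limit* we mean $\omega\to\infty$ at fixed $q$, $C$, $M$, $\Lambda$ and $4M\le r_O<r_S$. Then $N=q/2\omega$ is a small parameter.

**Rays.** The function $\Sigma^2/\Delta$ has a single, non-degenerate minimum $b_{\rm cr}^2$, at the photon sphere. Let $b_O^2$ be its value at $r_O$. For $b_{\rm cr}<b\le b_O$, let $r_0$ be the outer zero of $Q$. The actions of the direct and the turning ray are

$$S_d=\int_{r_O}^{r_S}\frac{\sqrt Q}{\Delta}dr,\qquad S=\Big(\int_{r_0}^{r_O}+\int_{r_0}^{r_S}\Big)\frac{\sqrt Q}{\Delta}dr .$$

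The swept angles are $\Theta_d=-dS_d/db$ and $\Theta=-dS/db$. At $N=0$,

$$\Theta=\sum_{i=O,S}\int_{r_0/r_i}^1\frac{dz}{\sqrt{1-z^2-\frac{2M}{r_0}(1-z^3)}},\qquad \frac{\Theta_0}{\sqrt{1-2M/r_0}}\le\Theta\le\frac{\Theta_0}{\sqrt{1-3M/r_0}},\tag{17}$$

where $\Theta_0=\sum_i\arccos(r_0/r_i)$. The bounds use $1\le(1-z^3)/(1-z^2)\le3/2$.

The integral shows $\Theta'<0$. Since $\Theta_d$ increases with $b$ and $r_O\ge4M$, we also have $\Theta_d\le\Theta(b_O)<\pi$. At the photon sphere there is the usual logarithmic divergence, with $|\Theta'|\asymp(b-b_{\rm cr})^{-1}$. These properties persist uniformly for small $N$. For each $p=0,1,\dots$ there is thus exactly one $b_p$ with $\Theta(b_p)=(2p+1)\pi$, and $b_p-b_{\rm cr}$ decreases exponentially in $p$.

**Waves.** We use Olver's bounds [19, Chs. 6 and 11]. Relative to the envelope of the solution, the Liouville-Green approximation has the error $O(\mathcal V/\omega)$ for bounded $\mathcal V/\omega$, where

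$$\mathcal V\le\int\Big(|Q|^{-1/4}\big|(|Q|^{-1/4})''\big|+|U||Q|^{-1/2}\Big)d\sigma .$$

The Airy approximation at a simple turning point obeys the same type of bound, with the turning-point singularity subtracted.

The integral converges at the horizons, where $\Delta$ decays exponentially in $\sigma$. It is uniformly bounded for $b$ away from $b_{\rm cr}$. This includes $b\to\infty$, since near a horizon a change of $b$ only shifts $\sigma$ to leading order. Near $b_{\rm cr}$, we rescale the distance from the quadratic minimum of $Q$ by $|b-b_{\rm cr}|^{1/2}$ and find $\mathcal V=O(|b-b_{\rm cr}|^{-1})$.

For $b>b_{\rm cr}$, we apply the Airy form on each side of that minimum. Since $R_{\rm in}$ is a traveling wave on the inner side, it grows through the barrier and matches $\mathrm{Ai}$ at $r_0$. For $\omega|b-b_{\rm cr}|=O(1)$, we only use that the reflection coefficient has modulus below one, by current conservation. For a small fixed $\eta>0$ and $b\le b_O-\eta$, this gives

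$$g_\ell=\frac{i\,e^{i\omega S_d}+\mathbf 1_{b>b_{\rm cr}}\,e^{i\omega S}+O\big((1+\omega|b-b_{\rm cr}|)^{-1}\big)}{2\omega\,[Q(r_O)Q(r_S)]^{1/4}}.\tag{18}$$

For $|b-b_O|\le2\eta$, the turning point is close to the observer, and

$$g_\ell=\omega^{-5/6}f(b)\,\mathrm{Ai}\big(\omega^{2/3}\zeta(b)\big)\,e^{i\omega S_1(b)}+O(\omega^{-11/6}).\tag{19}$$

Here $f$, $\zeta$ and $S_1=\int_{r_0}^{r_S}\sqrt Q\,dr/\Delta$ are smooth, with $\zeta(b_O)=0$ and $S_1'(b_O)=-\Theta(b_O)$. For $b\ge b_O+\eta$ the observer is inside the barrier, and $g_\ell=O(e^{-c\ell})$ uniformly in $\omega$.

### 3.3 Point-source scattering of scalar waves

The solution of Eq. (3) at $r=r_O$ is

$$G(x,x')=\sum_{n,m}g_\ell\,Y_{nm}(x)\,Y^*_{nm}(x').\tag{20}$$

The series converges uniformly, so $G$ is continuous up to the strings. Away from them, Eq. (3) is elliptic with analytic coefficients. There the series can be differentiated termwise, and $G$ is real analytic in each argument, uniformly in the other.

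**Exact reduction to four modes.** Let $x'=x_S$ and define

$$E_\pm[Y]=\tfrac12\big[(J_\pm Y)(x)\,Y^*(x_S)-Y(x)\,(J_\pm Y)^*(x_S)\big].\tag{21}$$

Since $(JY)(x_S)=qY(x_S)$, we have $(J-q)G=\sum_{n,m} g_\ell\,(E_+[Y_{nm}]+E_-[Y_{nm}])$. For each pair in Eq. (8), $E_+[Y]+E_-[Y']=0$. Only the exceptional indices survive:

$$(-i\partial_\chi-2q)\,\hat G=\hat T,\qquad T=\sum_{m\in\mathcal M}\sum_{n\ge0}\big(g_\ell E_+[Y_{nm}]+g_{\ell'}E_-[Y_{n,m+1}]\big),\tag{22}$$

where $\ell'$ is the level of $Y_{n,m+1}$. This fixes every Fourier coefficient of $\hat G$ with $j\ne2q$. For $2q\notin\mathbb Z$ and all $\rho<\pi/2$, we get

$$\hat G(\rho,\chi)=-\frac1{2\sin2\pi q}\int_0^{2\pi}e^{2iq(\pi-u)}\,\hat T(\rho,\chi+u)\,du .\tag{23}$$

No approximation is involved, and at most four values of $m$ enter. Under the Misner conditions $T=0$, and $\hat G\propto e^{2iq\chi}$ is a pure vortex, as known for quantized monopoles [11].

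**High-frequency limit.** Let $|y|$ be bounded, so that the aperture spans a fixed number of wavelengths. We insert Eq. (14) into Eq. (20), dropping the exponentially small tail $b>b_O+\eta$.

By Eqs. (18) and (19), $\sum|g_\ell|=O(\omega^{1/6})$ over any unit-spaced sequence of levels. This bounds the contributions of the remainder in Eq. (14), of the modes with $|\mu|\le q$, and of replacing $\ell$ by $\omega b$ in the amplitude. The remainders in Eqs. (18) and (19) contribute $O(\ln\omega)$ and $O(\omega^{1/6})$.

We split the remaining sums into four parts, using smooth cutoffs in $b$.

1. *Direct wave.* The phase has the derivative $\pi-\Theta_d$ with respect to $\ell$. It is monotonic and stays away from $2\pi\mathbb Z$. Such exponential sums are bounded [20, Thm. 2.1], so partial summation gives $O(1)$.

2. *Airy region.* We write $\mathrm{Ai}(\omega^{2/3}\zeta)=\frac{\omega^{1/3}}{2\pi}\int e^{i\omega(\zeta s+s^3/3)}ds$. For small $\eta$, only small $|s|$ contributes beyond $O(\omega^{-\infty})$. After Poisson summation, the $b$-derivative of the phase is $\zeta's+S_1'+(2p+1)\pi$ with $p\in\mathbb Z$. It does not vanish, because $\Theta(b_O)<\pi$. This part is negligible.

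3. *Turning wave with $b<b_{\rm cr}+\epsilon$.* A sum of $X$ terms $e^{if(\ell)}$ with $|f''|\asymp1/X$ is $O(\sqrt X)$ [20, Thm. 2.2]. This applies to each dyadic block $b-b_{\rm cr}\asymp\delta$, with $X=\omega\delta$. The blocks add up to $O(\sqrt{\omega\epsilon})$.

4. *Remaining turning wave.* Poisson summation replaces $(-1)^{\ell\mp qC}$ by $\sum_pe^{i\pi(2p+1)(\omega b-1/2\mp qC)}$, and the sum over $\ell$ by $\omega\int db$. The stationary points are the $b_p$, and they are non-degenerate.

We apply stationary phase to the last part and let first $\omega\to\infty$, then $\epsilon\to0$. Since $\omega N^2\to0$, the radial quantities may be evaluated at $N=0$. For every $q\ge0$ and $C$, uniformly for bounded $y$, we arrive at

$$\boxed{\ \hat G=\sqrt\omega\,\sum_{p=0}^\infty A_p\int_{-\pi/2}^{3\pi/2}a_p(u)\,e^{ib_p\,y\cdot e_u}\,du+o(\sqrt\omega)\ }\tag{24}$$

with

$$a_p(u)=\begin{cases}e^{2iqu-i\pi(2p+1)qC},&|u|<\pi/2,\\[2pt] e^{2iq(u-\pi)+i\pi(2p+1)qC},&|u-\pi|<\pi/2,\end{cases}\tag{25}$$

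$$A_p=\frac{(-1)^p\,b\;e^{i\omega[S+(2p+1)\pi b]-i\pi/4}}{8\pi^2\,[Q(r_O)Q(r_S)]^{1/4}}\sqrt{\frac{2\pi}{|\Theta'|}}\;\Bigg|_{b=b_p}.$$

The $|A_p|$ decrease exponentially in $p$.

Eq. (24) also holds on the coordinate observer plane of Ref. [6]. For bounded $y$, that plane differs from the sphere by $O(\omega^{-2})$ in $r$, and $q\gamma=O(\omega^{-1})$.

## 4 Results of point-source scattering

### 4.1 Dark and bright Misner strings

Each term of Eq. (24) is an Einstein ring of radius $|k|=b_p$. Its phase winds at the rate $2q$. At the apparent string positions $u=\mp\pi/2$, it jumps by $-2\pi\alpha_p^\pm$, where

$$\alpha^\pm_p=q\,[1\pm(2p+1)C],\qquad\alpha_0^\pm=\alpha_\pm .\tag{26}$$

Inserting Eq. (24) into Eq. (4) gives the limiting image for any pupil.

A simple law results for a large pupil $W(y/L)$, with $W$ real and even. We take $L\to\infty$ after the high-frequency limit. An aperture of half-width $D$ corresponds to $L=\omega D/r_O$.

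Consider a point $k=b_pe_{u_0}$ of ring $p$. Let $w(s)$ be the integral of $W$ over the direction $e_{u_0}$, with $s$ the coordinate tangent to the ring. We define

$$\tilde w(v)=\int w(s)e^{isv}ds,\qquad h(\tau)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{w(s)\,ds}{\tau-s},\qquad \tau=\frac{2q}{b_pL}=\frac{4Nr_O}{b_pD}.$$

The Fourier transform of $W$ decays rapidly, so only ring $p$ and only $u$ near $u_0$ contribute. With $v=b_pL(u-u_0)$, the image amplitude is, up to a phase,

$$\sqrt\omega\,A_p\frac L{b_p}\Big[\int e^{i\tau v}\,(\cos\pi\alpha-i\,\mathrm{sgn}(v)\sin\pi\alpha)\,\tilde w(v)\,dv+O(1/L)\Big].$$

Here $\alpha=\alpha_p^\pm$ at a string and $\alpha=0$ elsewhere. The error is uniform in $q$ and $C$, because $|a_p|=1$. The multiplier $-i\,\mathrm{sgn}(v)$ produces the Hilbert transform $h$. In units of $\omega\,|2\pi A_pL/b_p|^2$, and up to $O(1/L)$, we find

$$\boxed{\ I_{\rm ring}=w(\tau)^2,\qquad I_{\rm string}=\big[w(\tau)\cos\pi\alpha_p^\pm+h(\tau)\sin\pi\alpha_p^\pm\big]^2 .\ }\tag{27}$$

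For $w\ge0$ supported in $[-1,1]$, there are three regimes:

- For $\tau\to0$, the contrast is the Aharonov-Bohm factor $\cos^2\pi\alpha$. A string can only darken the ring.
- For $w(\tau)>0$, the string is black if $w\cos\pi\alpha=-h\sin\pi\alpha$. It can also exceed the ring intensity, by a factor of up to $1+h^2/w^2$.
- For $\tau>1$, we have $w=0$ and $h>0$. The ring disappears, and every string with $\alpha\notin\mathbb Z$ remains as a bright spot of intensity $h^2\sin^2\pi\alpha$.

In the last regime, the aperture lies inside the dark core of the vortex, whose radius is $4Nr_O/b_p$. At leading order it receives only waves diffracted by the strings. This threshold does not depend on the frequency.

We compare with Ref. [6], where $r_O=10M$, $r_S=20M$, $D=M$ and $\Lambda M^2=10^{-3}$. Eq. (17) gives $\Theta>3.28$ at $r_0=4.5M$ and $\Theta<3.11$ at $r_0=6M$. Hence $6M<b_0<7.5M$. We take a uniform square pupil aligned with the strings, as a limit of smooth pupils. For $\tau<1$ it has $h/w=\frac1\pi\ln\frac{1+\tau}{1-\tau}$.

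| $N/M$ | $\alpha_\pm$ | $\tau$ | Eq. (27) | Reported in Ref. [6] |
|---|---|---|---|---|
| 0.10 | 1.60 | 0.53 to 0.67 | $I_{\rm string}<0.04\,I_{\rm ring}$ | destructive |
| 0.22 | 3.52 | above 1.17 | adjacent ring absent, $\sin^2\pi\alpha>0.99$ | constructive |

Both observations are reproduced. The factor $\cos^2\pi\alpha$ alone would predict an almost black string in the second case. Since $b_0L$ is only between 4.8 and 6 here, this comparison is qualitative.

### 4.2 Shape of the wave-optical shadow

From here on no limit is taken, and $N$, $C$ and $\omega$ are arbitrary. Let $B(\rho')\ge0$ be a bounded source distribution on $r=r_S$, positive on some open set. The uniform half sphere behind the black hole is an example. The image is determined by the mutual coherence $\Gamma$:

$$I(k)=\iint W(y)W^*(y')\,\Gamma(y,y')\,e^{-ik\cdot(y-y')}\,d^2y\,d^2y'.\tag{28}$$

For incoherent sources, $\Gamma=\int B(x')\,\hat G(y,x')\hat G^*(y',x')\,d\Omega'$. For a coherent field, $\Gamma=\hat\Psi(y)\hat\Psi^*(y')$. Sources oscillating in phase with respect to $t$ give $\Psi=\int G(x,x')B(x')\,d\Omega'$.

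We prove the following classification.

| Illumination | The image is circular for every circular pupil if and only if |
|---|---|
| aligned point source | $\alpha_+,\alpha_-\in\mathbb Z$ |
| incoherent background | $\alpha_+,\alpha_-\in\mathbb Z$ |
| in-phase background | $N=0$ |

Since $I(k)-I(k')$ is a Hermitian form in $W$, a failure for one circular pupil implies a failure for an open and dense set of them.

**Sufficiency.** Under the Misner conditions, Eq. (8) shows that $J$ preserves each finite-dimensional eigenspace of $H$. On such a space, $e^{i\psi J}$ solves the transport equation of Eq. (9), and hence equals

$$(U_\psi f)(\rho,\chi)=\exp\Big(-i\int_\chi^{\chi+\psi}V\,d\chi'\Big)f(\rho,\chi+\psi),\qquad\rho\ne\pi/2 .\tag{29}$$

This unitary operator therefore commutes with the integral operator $G$. Consequently, a joint rotation of $y$ and $x'$ changes $\hat G(y,x')$ by a phase that is independent of $y$. The phase cancels in $\Gamma$ for the point source and for the incoherent background. For $N=0$ there is no phase, which covers the third case.

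**A consequence of circularity.** Suppose that $I$ is circular for all circular pupils. By polarization, Eq. (28) stays circular when its two pupil factors are different. We concentrate them on circles of radii $\rho_1>\rho_2$.

The measure induced by $\Gamma\,d\chi\,d\chi'$ on the difference $y-y'$ then has a rotationally invariant Fourier transform, so it is itself invariant. We restrict it to $|y-y'|<\omega(\rho_1-\rho_2)+\epsilon$, normalize, and let $\epsilon\to0$. This selects $\chi=\chi'$. Thus

$$\Gamma(\omega\rho_1e_\chi,\ \omega\rho_2e_\chi)\ \text{ is independent of }\chi .\tag{30}$$

By continuity, this includes $\rho_1=\rho_2$.

**Necessity for the incoherent background.** By Eq. (30), $F(x)=\int B\,|G(x,x')|^2d\Omega'$ is independent of $\chi$ near $x_O$. By analyticity, this holds on the whole sphere without the poles.

Suppose that $\alpha_+$ or $\alpha_-$ is not an integer. Then every mode in Eq. (5) vanishes at the corresponding pole, and so does $F$. By continuity, $F=0$ on the circle $\rho=\pi/2$.

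Choose $x$ where this circle meets the equator. Then $G(x,x')=0$ on an open set of $x'$, and by analyticity for all $x'$. Hence $g_\ell Y_{nm}(x)=0$ for all modes. This contradicts Eq. (16), because the modes with $n=0$ have no zeros on the equator.

**Necessity for coherent fields.** In both coherent cases, $\Psi$ is analytic off the poles, and $\Psi\not\equiv0$ by Eq. (16). Eq. (30) gives $\hat\Psi=f(\rho)\,\varepsilon(\chi)$ with $|\varepsilon|=1$. The lowest nonzero Taylor term at $x_O$ shows that $\varepsilon$ is a trigonometric polynomial. Having modulus one, it is a multiple of some $e^{ij\chi}$. Therefore $J\Psi=\xi\Psi$ with $\xi=j-q$, first near $x_O$ and then everywhere off the poles.

Integrating this equation along half circles gives

$$\Psi(\rho,\pi)=\Psi(\rho,0)\,\exp\Big(i\pi\xi+i\int_0^\pi V\,d\chi\Big),\qquad\rho\ne\pi/2.\tag{31}$$

Both field values lie on the equator, so they are analytic in $\rho$. They are not identically zero, since otherwise the transport equation would give $\Psi\equiv0$. Their ratio is meromorphic and has modulus one, and is thus continuous at $\rho=\pi/2$.

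On the other hand, as $\rho\to\pi/2\mp0$, the function $V$ concentrates at $\chi=\pi/2$, and $\int_0^\pi V\,d\chi\to\pm\pi\alpha_+$. Continuity forces $\alpha_+\in\mathbb Z$. The other half circles give $\alpha_-\in\mathbb Z$. This completes the point-source case.

For the in-phase background, the Misner conditions now make Eq. (29) available, and $U_\psi\Psi=e^{i\xi\psi}\Psi$. The operator $G$ is injective by Eq. (16) and commutes with $U_\psi$, so $U_\psi B=e^{i\xi\psi}B$. As $B$ is independent of $\chi$, this requires $V=-\xi$ on an open set. By Eq. (9), that is possible only for $q=0$. The classification is proved.

**The elliptical shadows.** The two elliptical shadows of Ref. [6] have $\alpha_\pm=4$ and $\alpha_\pm=8$. For these black holes, an incoherent half sphere seen through any circular pupil gives an exactly circular shadow, already at $M\omega=8$. The ellipticity must come from the phases or positions of the sources, or from the imaging setup. This confirms the suspicion raised there.

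The extended source proposed in Ref. [6] is not sufficient by itself. If it radiates in phase, the image is non-circular for generic circular pupils whenever $N\neq0$. For $C=0$, the rotation $\chi\to\chi+\pi$ preserves $H$, $B$ and $\gamma$. Such an image then has the twofold symmetry $I(-k)=I(k)$, as an ellipse does.

## 5 Conclusions and outlook

The Misner strings break the rotational ladder at no more than two places, and this reduces the aligned point-source problem to at most four azimuthal modes. At high frequency and fixed $N\omega$, each Einstein ring is a vortex with two phase jumps. Destructive and constructive behavior both follow from Eq. (27). They are controlled by the numbers $\alpha_p^\pm$ and by the size of the aperture relative to the vortex core.

The shadow classification holds at every frequency. It identifies the reported ellipticity as an effect of the setup. It also shows that a true deviation from circular symmetry exists whenever the Misner conditions fail.

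We have not estimated the size of this deviation, and we have not treated $\omega\to\infty$ at fixed $N$. Eq. (22) remains exact in that limit and is a natural starting point for it.

## References

[1] K. Kanai and Y. Nambu, Class. Quantum Grav. **30**, 175002 (2013), arXiv:1303.5520.

[2] Y. Nambu and S. Noda, Class. Quantum Grav. **33**, 075011 (2016), arXiv:1502.05468.

[3] F. Willenborg, D. Philipp and C. Lämmerzahl, Phys. Rev. D **109**, 044056 (2024), arXiv:2310.12917.

[4] W. Cao, H. Zhang, Z.-K. Guo and R.-G. Cai, arXiv:2609.39110.

[5] F. Nazaré, J. S. Santos, V. Cardoso and J. Natário, arXiv:2609.10689.

[6] F. Willenborg, *Wave optical imaging by point-source scattering for a TNdS black hole*, arXiv:2601.03118.

[7] A. Grenzebach, V. Perlick and C. Lämmerzahl, Phys. Rev. D **89**, 124004 (2014).

[8] T. C. Frost, Phys. Rev. D **105**, 064064 (2022).

[9] F. Willenborg, D. Philipp and C. Lämmerzahl, arXiv:2411.19919.

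[10] C. W. Misner, J. Math. Phys. **4**, 924 (1963).

[11] T. T. Wu and C. N. Yang, Nucl. Phys. B **107**, 365 (1976); Phys. Rev. D **16**, 1018 (1977).

[12] G. Kalamakis, R. G. Leigh and A. C. Petkou, arXiv:2009.08022.

[13] A. I. Nesterov and F. Aceves de la Cruz, arXiv:hep-th/0503040.

[14] J. S. Dowker, Nuovo Cimento B **52**, 129 (1967).

[15] M. V. Berry, J. Opt. A **6**, 259 (2004).

[16] K. W. Ford and J. A. Wheeler, Ann. Phys. **7**, 259 (1959).

[17] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975).

[18] T. H. Koornwinder, SIAM J. Math. Anal. **13**, 1011 (1982).

[19] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[20] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991).
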